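\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbf G}
\newcommand{\OO}{\mathcal O}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\St}{\mathrm{St}}
\newcommand{\hgt}{\mathrm{ht}\,}
\newenvironment{proof}{\par\noindent{\em Proof}. }{\hfill$\Box$\par\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}

\begin{document}

\title{Representations of the symplectic group\\ in the defining characteristic\\ that lift to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the irreducible representations of $Sp_{2n}(q)$, $q$ odd, in the defining characteristic $p$ that are reductions modulo $p$ of complex representations. For $n\geq2$, apart from the trivial and Steinberg representations, they are the two representations of $Sp_{2n}(p)$ of dimensions $(p^n\pm1)/2$ studied by Zalesskii and Suprunenko, one representation of $Sp_4(3)$ of dimension $10$, and one of $Sp_4(5)$ of dimension $52$.

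The same problem is then solved for all quasi-simple groups of Lie type in characteristic $p\geq5$ and for all classical groups with $q\geq4$. This extends results of Tiep and Zalesskii.
\end{abstract}

This paper is about the simple modules of a finite symplectic group in its defining characteristic $p$ that come from characteristic zero. We say that a simple module {\em lifts} if it is the reduction modulo $p$ of a complex representation. The trivial and Steinberg modules always lift. For $p>2$, Zalesskii and Suprunenko \cite[Theorem 1]{ZS} showed that the modules with highest weights
$$\om_n'=\om_{n-1}+\tfrac{p-3}{2}\om_n,\qquad \om_n''=\tfrac{p-1}{2}\om_n$$
have dimensions $(p^n-1)/2$ and $(p^n+1)/2$. Part (E) of their theorem says that these two modules of $Sp_{2n}(p)$ lift. We strengthen that assertion to a complete classification.

\begin{theo}
Let $G=Sp_{2n}(q)$, where $n\geq2$ and $q$ is a power of a prime $p>2$. Let $L(\lam)$ be the simple module with $q$-restricted highest weight $\lam$, and suppose that it is neither the trivial nor the Steinberg module.

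\medskip
$(A)$ If $q>p$, then $L(\lam)$ does not lift.

\medskip
$(B)$ If $q=p$ and $G\neq Sp_4(3),Sp_4(5)$, then $L(\lam)$ lifts if and only if $\lam=\om_n'$ or $\om_n''$.

\medskip
$(C)$ If $G=Sp_4(3)$ or $Sp_4(5)$, then $L(\lam)$ lifts if and only if $\lam$ is $\om_2'$, $\om_2''$ or $\frac{p+1}{2}\om_1+\frac{p-3}{2}\om_2$. The last module has dimension $10$ or $52$, respectively.
\end{theo}

The closest earlier work is due to Tiep and Zalesskii. For $p>3$ and groups not of type $A_1$, they proved that only the trivial and Steinberg modules lift to an {\em unramified} extension of $\mathbb Q_p$ \cite{TZ1}. They classified the groups all of whose characters are unramified in \cite{TZ3}, and obtained an asymptotic result for large $q$ in \cite{TZ2}. The groups $Sp_{2n}(p)$ do have ramified characters, and most of our proof deals with these. We take two ideas from \cite{TZ1}: root elements obstruct unramified lifts, and ramified lifts are tied to self-extensions. Self-extensions do exist for $Sp_{2n}(p)$ (see \cite{Pi}), so that their structure has to be analysed. The other groups of Lie type are treated at the end (Proposition 3).

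\bigskip
{\large Notation and known results}.

\smallskip
Let $k=\overline{\F}_p$, let $\G$ be a simply connected simple algebraic group defined over $\F_q$, $q=p^f$, with Frobenius map $F$, and let $G=\G^F$. Throughout, $\lam$ is $q$-restricted, $L=L(\lam)$, and $v\in L$ is a highest weight vector. For a simple root $\al$ put $a_\al=\langle\lam,\al^\vee\rangle$. The sum of the fundamental weights is $\rho$, so the Steinberg module is $\St=L((q-1)\rho)$. We write $x_\al(t)$ for root elements, $X_\al$ for root subgroups, and $e_\al,f_\al$ for root vectors of weights $\al,-\al$. Standard facts on rational modules are in \cite{Ja}, and those on Deligne--Lusztig theory and the Jordan decomposition of characters are in \cite{GM}.

Let $W$ be the ring of Witt vectors of $k$, $W_2=W/p^2W$, and let $[t]\in W$ be the Teichm\"uller lift of $t\in k$. Ordinary characters take values in the ring of integers $\OO$ of a finite extension of the fraction field of $W$. Each of them is afforded by a lattice over any such ring containing its values. Let $\zeta$ be a primitive $p$th root of unity. For odd $p$ put $m=(p-1)/2$ and $\pi=\sum_{t\in\F_p}\zeta^{t^2}$, so that $\pi^2=\pm p$.

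\medskip
(I) Fix a set of simple roots. The {\em level} of a weight $\lam-\sum c_\al\al$ is the sum of the $c_\al$ over this set. This gives a decomposition $L=\bigoplus L_d$ into modules for the Levi subgroup generated by the torus and the remaining simple roots. The {\em top} $L_0$ is simple with highest weight $\lam$. For split $G$, it is the module of coinvariants of $L$ under the unipotent radical $Q$ of the negative parabolic subgroup of $G$ \cite{Sm,Cb}. Hence, if $\chi$ lifts $L$, then every Harish-Chandra restriction of $\chi$ is zero or lifts the corresponding top.

If $q=p$, then $L$ is generated by $v$ under the $f_\al$. If moreover $Q$ is abelian and $I$ is its augmentation ideal, it follows that $I^dL=\bigoplus_{j\geq d}L_j$.

\medskip
(II) A module {\em lifts modulo $p^2$} if it is the reduction of a module that is free over $W_2$. This property passes to direct summands, because the off-diagonal blocks of the lifted matrices are divisible by $p$. If $\chi$ lifts $L$ and all its values lie in $W+p\OO$, then $L$ lifts modulo $p^2$. Indeed, by Carayol's theorem \cite{Ca}, a representation with absolutely irreducible reduction and with traces in this local ring can be realized over it, and the ring maps onto $W_2$.

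\medskip
(III) Let $\lam$ be $p$-restricted. Suppose that $\G$ has rank $2$ and $p\geq5$, or that $\G=Sp_{2n}$ and $p>2$. Take levels with respect to one simple root. Then $L_1$ is a quotient of $\mathfrak q_1\otimes L_0$, where $\mathfrak q_1$ is the part of level one of the negative nilradical. Suppose that $\mathfrak q_1\otimes L_0=Y\oplus Y'$, where $Y$ is simple with highest weight $\lam-\gamma$ for a root $\gamma$, and is not a composition factor of $Y'$. If $\langle\lam+\rho,\gamma^\vee\rangle\not\equiv1\pmod p$, then $Y$ is a direct summand of $L_1$.

Indeed, otherwise $Y$ maps to zero in $L$. Its highest vector is then a maximal vector of the Lie algebra module induced from $L_0$, and comparing eigenvalues of the Casimir element gives the excluded congruence.

\medskip
(IV) Let $\mathbf C$ be a connected reductive group over $\F_q$ for which $p$ is good, and let $u\in\mathbf C^F$ be unipotent. There are an $F$-stable maximal torus $\mathbf T$ and a cocharacter $h$ of $\mathbf T$ defined over $\F_q$ with the following property. If $\mathbf U_i$ is generated by the $X_\al$ with $\langle\al,h\rangle\geq i$, then $u\in\mathbf U_2$, the $\mathbf U_1$-class of $u$ is $u\mathbf U_3$, and $C_{\mathbf U_1}(u)$ is connected \cite{Ka,Pr,Ta}. By Lang's theorem, all elements of $u\mathbf U_3^F$ are conjugate in $\mathbf C^F$.

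\medskip
(V) Let $G=Sp_{2n}(p)$, $p>2$, and let $c$ be a non-residue modulo $p$. Let $\tau$ be conjugation by ${\rm diag}(cI_n,I_n)$, and let $\sigma$ be the Galois automorphism that raises $p$-power roots of unity to the power $c$ and fixes $W$. Thus $\sigma(\pi)=-\pi$. For a Jordan decomposition $su$, the elements $su^c$ and $\tau(su)$ are conjugate by Wall's classification \cite{Wa}: both operations multiply by a non-square the forms attached to Jordan blocks of even size with eigenvalue $\pm1$, and preserve the other invariants. Hence $\chi^\sigma=\chi\circ\tau$ for every character $\chi$.

For $n\geq2$, the irreducible characters of degree $(p^n\pm1)/2$ are the Weil characters \cite{TZ4}. Their Harish-Chandra restrictions to $GL_1(p)\times Sp_{2n-2}(p)$ involve Weil characters of degree $(p^{n-1}\pm1)/2$, with the same sign. The Weil characters of $SL_2(p)$ of degree $m+1$ lie in the principal series. Those of degree $m$ are cuspidal, and $\xi$ denotes either of them.

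We need three facts from the character table of $Sp_4(p)$ \cite{Sr}.
\begin{itemize}
\item A cuspidal character with $\chi^\sigma\neq\chi$ has degree $(p-1)^2(p^2+1)/2$.
\item The Harish-Chandra induction of $1\otimes\xi$ from $GL_1(p)\times SL_2(p)$ has two constituents, of degrees $m(p^2+1)$ and $pm(p^2+1)$.
\item An irreducible character whose Harish-Chandra restriction to $GL_2(p)$ is $\St\otimes\det^m$ has degree $p^2(p^2+1)/2$.
\end{itemize}

It is known that character values are at most quadratically ramified in good characteristic \cite{TZ3}. The first lemma shows that, with one exception, the ramified part is divisible by $p$. The averaging in its proof goes back to Kawanaka \cite{Ka}.

\begin{lemma}
Let $\chi$ be a character of $G$, let $g=su$ be a Jordan decomposition, and let $p$ be good for $C_\G(s)$. If $p=2$, then $\chi(g)\in W$. If $p>2$, then $\chi(g)\in W[\pi]$, and $\chi(g)\in W+p\pi W$ unless $G=Sp_{2n}(p)$ for some $n\geq1$.
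\end{lemma}

\begin{proof}
Apply (IV) to $C_\G(s)$ and put $B=\mathbf U_2^F/\mathbf U_3^F$. Averaging over $u\mathbf U_3^F$ shows that $\chi(g)$ is the trace of $su$ on the fixed space of $\mathbf U_3^F$. So
$$\chi(g)=\sum_{\ell\in{\rm Hom}(B,\F_p)}c_\ell\,\zeta^{\ell(u)},$$
where $c_\ell\in W$ is the trace of $s$ on the eigenspace belonging to $\ell$. This settles $p=2$.

Let $p>2$. The coefficients $c_\ell$ are constant on $\mathbf T^F$-orbits, and $h(t)$ acts on $B$ as $t^2$ for $t\in\F_p^*$. Averaging over $t$ gives
$$\chi(g)\in W+\frac{\pi}{p-1}\sum_\ell c_\ell\Big(\frac{\ell(u)}{p}\Big).$$
Modulo $p$, the last sum is the value at $u$ of the $\mathbf T^F$-invariant form $\sum c_\ell\ell^m$ of degree $m$ on $B\otimes_{\F_p}k$. The weights of this space are $p^i\al$ with $0\leq i<f$ and $\langle\al,h\rangle=2$. If the form is non-zero, some sum of $m$ such weights is trivial on $\mathbf T^F$, and so equals $(F-1)\nu$ for a weight $\nu$. Pairing with $h$ shows that $\nu\neq0$. As $F$ acts on weights as $q$ times an isometry,
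$$(q-1)|\nu|\leq mp^{f-1}|\beta|$$
for a long root $\beta$. We may choose $\beta$ with $\langle\nu,\beta^\vee\rangle>0$, and then $|\nu|\geq|\beta|/2$, with equality only if $\beta=2\nu$. Hence $f=1$ and $\beta=2\nu$, so $\G$ is of type $C_n$.
\end{proof}

Next we study lifts modulo $p^2$. The following lemma is a variant of the Jordan block obstruction of \cite{TZ1}.

\begin{lemma}
Let $q>2$ and $0\leq c<q$. Suppose that the restriction of the simple $SL_2$-module $L(c)$ to $X=\{x_{-\al}(t):t\in\F_q\}$ lifts modulo $p^2$. Then $c\in\{0,q-1\}$, or $q=p$ and $c=p-2$.
\end{lemma}

\begin{proof}
For $i$ modulo $f$ put $y_i=-\sum_{t\neq0}[t]^{-p^i}x_{-\al}(t)\in WX$. The character $t\mapsto\zeta^{{\rm Tr}(bt)}$ sends $y_i$ to $[b]^{p^i}$ times a Gauss sum that does not depend on $i$ or $b$. By Stickelberger's theorem, the $(p-1)$th power of this sum is $\kappa p$ for a unit $\kappa\in W$. Thus
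\begin{equation}
y_i^p=\kappa p\,y_{i+1}.
\end{equation}
On a rational module, $y_i$ acts as the sum of the divided powers $f_\al^{(j)}$ with $j\equiv p^i\pmod{q-1}$. So $L(c)\cong k[y_0,\ldots,y_{f-1}]/(y_i^{c_i+1})$, where $c=\sum c_ip^i$.

Let $c_i\leq p-2$, and let $\tilde v$ lift $v$. Then $y_i^{c_i+1}\tilde v=pz$ for some $z$. Multiplying by $y_i^{p-1-c_i}$ and using (1), we get $y_{i+1}v\in y_i^{p-1-c_i}L(c)$. For $f=1$ this forces $c=0$ or $p-2$. For $f>1$ it forces $c_{i+1}=0$, and hence $c=0$ by repetition.
\end{proof}

\begin{lemma}
Let $G=SL_3(3)$ or $Sp_4(3)$, with simple roots $\al$ and $\gamma$, where $\al$ is long. Suppose that $L$ lifts modulo $9$. If $a_\al=0$, then $a_\gamma=0$. For $SL_3(3)$ we always have $a_\al=a_\gamma$.
\end{lemma}

\begin{proof}
Put $a=a_\al$. Assume that $a=0$, or that $a=1$ and $G=SL_3(3)$. Take levels with respect to $\al$; then $L_d=0$ for $d\geq a+3$. For $t\in k$ put $v(t)=x_{-\gamma}(t)v$ and
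$$f(t)={\rm Ad}(x_{-\gamma}(t))f_\al=\sum_j t^jf_j,$$
where $f_j$ is a root vector of weight $-\al-j\gamma$. The corresponding root subgroups commute. Let $Y_j$ be the element $y_0$ of Lemma 2 for the $j$th of them, and put $Y(t)=\sum[t]^jY_j$. By (1),
$$Y(t)^3=3\big(\kappa Y(t^3)+C\big),$$
where $C$ is a cubic form in the $Y_j$.

On $L$, the operator $Y(t)-f(t)$ raises the level by at least $3$. Since $f(t)^{a+1}v(t)=0$, we get $Y(t)^{a+1}v(t)=0$. As in Lemma 2, it follows that $(\kappa Y(t^3)+C)v(t)\in Y(t)^{2-a}L$. Take the component of level one and apply $x_{-\gamma}(-t)$. This shows that $f(t^3-t)v$ is zero if $a=0$, and lies in $f_\al L_0$ if $a=1$. As $t^3-t$ runs over $k$, the same holds for $f_{\al+\gamma}v$.

If $a=0$, applying $e_\al$ gives $f_\gamma v=0$, so $a_\gamma=0$. If $a=1$, then $f_\al f_\gamma v$ and $f_\gamma f_\al v$ are linearly dependent. Also $a_\gamma\neq0$, by the first case with the roots interchanged. Applying $e_\al$ and $e_\gamma$ to the two vectors gives a matrix with determinant $\pm(a+a_\gamma+1)$. This must vanish, so $a_\gamma=1$. The last assertion follows by symmetry.
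\end{proof}

\begin{propo}
Suppose that $L$ lifts modulo $p^2$ and $\lam\neq0,(q-1)\rho$.

{\rm(i)} If $q\geq4$, then $G$ is $SL_2(p)$, $G_2(4)$ or $G_2(5)$.

{\rm(ii)} If $G=SL_n(3)$, $n\geq3$, then $n=3$ and $\lam=\rho$.

{\rm(iii)} If $G=Sp_{2n}(3)$, $n\geq3$, then $\lam=2\rho-\om_n$, or $n=3$ and $\lam=\rho$.
\end{propo}

\begin{proof}
(i) For each simple root $\al$, the group $\{x_{-\al}(t):t\in\F_q\}$ is $\G$-conjugate to a subgroup of $G$. In the twisted case all roots are conjugate, and one uses the highest root subgroup of $G$. So, by (II), Lemma 2 applies to each simple $q$-restricted direct summand of $L$ for the corresponding $SL_2$. In particular, $a_\al\in\{0,q-1\}$, or $q=p$ and $a_\al=p-2$. This settles rank one.

For adjacent simple roots $\al,\beta$ put $c=-\langle\beta,\al^\vee\rangle$ and $c'=-\langle\al,\beta^\vee\rangle$. Let $S$ be the sum of the weight spaces of $L$ of weights $\lam-\beta-j\al$. It is a direct summand for the $SL_2$ belonging to $\al$.

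If some $a_\al$ is zero, choose $\al,\beta$ with $a_\al=0\neq a_\beta$. Then $S$ is a self-dual highest weight module generated by $f_\beta v\neq0$, so $S=L(c)$. Lemma 2 forces $c=3$ and $q\leq5$.

Otherwise $q=p\geq5$, all $a_\beta$ are $p-2$ or $p-1$, and some $a_\al$ is $p-2$. Assume $G\neq G_2(5)$. The module $L(c)\otimes L(p-2)$ is the direct sum of $L(p-2-c)$ and a tilting module not involving it. The first summand has highest weight $\lam-\gamma$ with $\gamma=\beta+c\al$, and
$$\langle\lam+\rho,\gamma^\vee\rangle\equiv a_\beta+1-c'\not\equiv1\pmod p.$$
By (III), applied to the top for the Levi subgroup of $\{\al,\beta\}$, the module $L(p-2-c)$ is a summand of $S$. This contradicts Lemma 2.

(ii) By Lemma 3, all $a_\al$ are equal, so $\lam=\rho$. Let $n\geq4$. In the top for $SL_4$, the first level with respect to an end node is a non-zero quotient of the $SL_3$-module $L(1,0)\otimes L(1,1)=L(2,1)\oplus L(0,2)$. This contradicts Lemma 3.

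(iii) Take levels with respect to $\al_n$. By (ii), $(a_1,\ldots,a_{n-1})$ is $(0,\ldots,0)$, $(2,\ldots,2)$ or $(1,1)$. In the first case $L_1$ is the simple $SL_n$-module $L(2\om_{n-1})$, contrary to (ii). In the other cases $a_n\neq0$ by Lemma 3. It remains to exclude $\lam=(1,1,2)$.

Here $\mathfrak q_1\otimes L_0=L(0,2)\otimes L(1,1)$ has as its character the sum of the Weyl characters with highest weights $(1,3)$, $(2,1)$ and $(1,0)$. The last weight is not linked to the other two. It equals $\lam-\gamma$, where $\gamma$ is the highest short root, and $\langle\lam+\rho,\gamma^\vee\rangle=12$. By (III), $L(1,0)$ is a summand of $L_1$, contrary to Lemma 3.
\end{proof}

Until the proof of the theorem, $G=Sp_{2n}(p)$ with $p>2$ and $n\geq2$, and $\lam=(a_1,\ldots,a_n)$. The simple roots are $\al_i=\ep_i-\ep_{i+1}$ and $\al_n=2\ep_n$. The character $\chi$ lifts $L$, and by Lemma 1 it is afforded by a lattice $M$ over $\OO=W[\pi]$. Since $L$ is self-dual, the dual character also lifts $L$.

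Levels are taken with respect to $\al_n$. The Levi subgroup is $GL_n$, and $\Gamma=GL_n(p)$. Let $V$ be the $GL_n$-module with an $\F_p$-rational basis $b_1,\ldots,b_n$ of weights $-\ep_1,\ldots,-\ep_n$. The negative nilradical is $\mathfrak q=S^2V$, and we identify the unipotent radical $Q$ with its $\F_p$-points. Its characters are $x\mapsto\zeta^{\psi(x)}$ with $\psi$ linear. We also regard $\psi$ as the quadratic form $b\mapsto\psi(b^2)$ on $V$.

A {\em $\psi$-functional} is an $\OO$-linear map $\Phi:M\to W[\zeta]$ with $\Phi(xz)=\zeta^{\psi(x)}\Phi(z)$ for $x\in Q$. Its reduction $\phi$ modulo $\zeta-1$ is a linear form on $L/IL=L_0$. A non-zero $\Phi$ can be scaled so that $\phi\neq0$. For $g\in GL_n$, let $g^{(p)}$ be obtained by raising the entries to the power $p$.

\begin{propo}
Suppose that $L$ does not lift modulo $p^2$. After replacing $\chi$ by its dual if necessary, one of the following holds.

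{\rm(a)} $a_n=m$, and the $\Gamma$-module $L_0$ lifts modulo $p^2$.

{\rm(b)} $a_n<m$, $a_{n-1}\geq1$, and $Q$ has no non-zero fixed vector in $M$. Moreover, let $N$ be the simple $GL_n$-module with highest weight $\lam+\ep_n$ and highest vector $v_N$. There is a $GL_n$-homomorphism $\theta:N\otimes V\to L_0$ such that the reduction $\phi$ of every $\psi$-functional satisfies
\begin{equation}
\psi(gb_n)^m\,\phi(gv)=\phi\big(\theta(gv_N\otimes g^{(p)}b_n)\big)\qquad(g\in GL_n).
\end{equation}
\end{propo}

\begin{proof}
Put $k'=\OO/\pi^2\OO=k[\pi]/(\pi^2)$ and $E=M/\pi^2M$. If $E\cong L\otimes k'$, then $\chi$ has values in $W+p\OO$, contrary to (II). So $E$ is a non-split self-extension of $L$. Multiplication by $\pi$ maps the simple module $L_0$ onto $\pi(E/IE)$. Hence either $E/IE$ is free over $k'$, or $\pi E\subset IE$.

\smallskip
{\em Suppose that the first alternative holds for both $M$ and its dual.} The twists of $M$ by $\sigma$ and by $\tau$ are isomorphic, by (V) and the irreducibility of their reductions. As $\tau$ centralizes $\Gamma$ and normalizes $Q$, the class of $E/IE$ in ${\rm Ext}^1_\Gamma(L_0,L_0)$ equals its negative. Thus $E/IE\cong L_0\otimes k'$.

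Choose a basis of $M$ adapted to this quotient and to $L=L_0\oplus IL$. In the matrices of $\Gamma$, one off-diagonal block is divisible by $\pi^2$ and the other by $\pi$. So the block belonging to $L_0$ is a representation modulo $\pi^3$. Its entries lie in $(W+\pi^2\OO)/\pi^3\OO=W_2$. Hence $L_0$ lifts modulo $p^2$.

Let $U$, $U^-$ and $T$ be the standard unipotent subgroups and the split torus of $G$. The coefficient of $v$ in $L_0\otimes k'$ is a $U^-$-invariant $T$-eigenform $\mu:E\to k'$. The same construction for the dual, followed by the longest element of the Weyl group, gives a $U$-fixed $T$-eigenvector $\tilde v\in E$ with $\mu(\tilde v)=1$. Put $\Theta(g)=\mu(g\tilde v)$. If $\Theta$ had values in $k$, then $kG\tilde v$ would split $E$. So, by the Bruhat decomposition, $\Theta(w)\notin k$ for some representative $w$ of the Weyl group.

Let $E_i$ be the coinvariants of $E$ under the unipotent radical of the negative minimal parabolic subgroup for $\al_i$. It has length at most two, so its $X_{\al_i}$-fixed space is $k'\tilde v$. If $s_iw$ is longer than $w$, then $X_{\al_i}$ fixes $w\tilde v$. The image of this vector in $E_i$ is therefore $\Theta(w)\tilde v$, and $\Theta(s_iw)=\Theta(s_i)\Theta(w)$. Hence $\Theta(s_i)\notin k$ for some $i$, and for this $i$ the extension $E_i$ is non-split. Since $E/IE$ splits, $i=n$.

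Now $\Theta(s_n)\neq0$ implies that $\lam$ and $s_n\lam$ agree on $T$, so $a_n\in\{0,m,p-1\}$. If $a_n=p-1$, then $E_n$ splits by projectivity. If $a_n=0$, then $X_{\al_n}$, and hence $SL_2(p)$, acts trivially on $E_n$. So $a_n=m$, and (a) holds.

\smallskip
{\em Suppose that $\pi E\subset IE$.} Let $D\geq1$ be maximal with $\pi E\subset I^DE$. By Nakayama's lemma, $\pi M\subset I^DM$. Apply a $\psi$-functional with $\phi\neq0$. We find that $\psi\neq0$ and that $(\zeta-1)^D$ divides $\pi$. So $Q$ has no fixed vectors, and $D\leq m$. By the choice of $D$, there is an exact sequence of $\Gamma$-modules
$$0\to L_0\stackrel{\pi}{\longrightarrow}I^DE/I^{D+1}E\to L_D\to0.$$
The middle term is a quotient of $S^D\mathfrak q\otimes L_0$, because $E/IE=L_0$. The action of the scalars in $\Gamma$ gives $p-1\mid2D$. Thus $D=m$.

Let $R$ be the kernel of the map $S^m\mathfrak q\otimes L_0\to L_m$ given by the Lie algebra action. It is a rational $GL_n$-module, and the sequence yields a surjective $\Gamma$-homomorphism $\eta:R\to L_0$. For any $\psi$-functional $\Phi$, the map $(\zeta-1)^{-m}\Phi$ induces a linear form on $I^mE/I^{m+1}E$. Evaluating this form on the image of $R$, and rescaling $\eta$ by the residue of $\pi(\zeta-1)^{-m}$, we obtain
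\begin{equation}
(\psi^m\otimes\phi)(r)=\phi(\eta(r))\qquad(r\in R).
\end{equation}

We now determine $\eta$. For a weight $\nu$ of $GL_n$ put $\hgt\nu=\sum_{i<j}(\nu_i-\nu_j)$. Write a dominant weight as $\nu=\nu'+p\nu''$ with $\nu'$ restricted. By Steinberg's tensor product theorem and induction, the $SL_n(p)$-composition factors of $L(\nu)$ have highest weights of height at most $\hgt\nu-(p-1)\hgt\nu''$. Here $\hgt\nu''\geq n-1$ unless $\nu$ is restricted.

The weights of $S^m\mathfrak q\otimes L_0$ have height at most $\hgt\lam+(p-1)(n-1)$. Equality holds only for $\lam-(p-1)\ep_n$, whose weight space is spanned by $r_0=(b_n^2)^m\otimes v$. A restricted composition factor $L(\nu)$ cannot be $\Gamma$-isomorphic to $L_0$. Indeed, $\nu-\lam$ would be a multiple of $(p-1)\sum\ep_i$, whereas its coordinates add up to $1-p$. So the only rational composition factor that can involve $L_0$ over $\Gamma$ is $L(\lam-(p-1)\ep_n)$, and it must be non-restricted.

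Consequently $a_{n-1}\geq1$, and this factor is the tensor product of $N$ with the Frobenius twist of $V$. Also $r_0\in R$, which means that $a_n<m$. On the rational submodule generated by $r_0$, the map $\eta$ is non-zero and factors through the simple quotient. So $\eta(gr_0)=\theta(gv_N\otimes g^{(p)}b_n)$ for a non-zero $\Gamma$-homomorphism $\theta:N\otimes V\to L_0$, and (3) gives (2).

It remains to see that $\theta$ is rational. By contravariant duality, consider instead an injective $\Gamma$-map $\iota:L_0\to N\otimes V$. Both modules have the same highest and the same lowest weight. The vector $v$ is obtained from a lowest vector by a product of operators $x_{\al_i}(1)-1$, one for each simple root in the difference of these weights. Hence $\iota(v)$ has weight $\lam$. Comparing leading terms of $x_{-\al_i}(1)-1$ and $f_{\al_i}$, we see that the $\mathfrak{sl}_n$-module generated by $\iota(v)$ has dimension at most $\dim k\Gamma\iota(v)=\dim L_0$. It is therefore a copy of $L_0$. The group $SL_n$ acts trivially on ${\rm Hom}_{\mathfrak{sl}_n}(L_0,N\otimes V)$, since the tensor product of this space with $L_0$ embeds in $N\otimes V$. So there is a rational embedding sending $v$ to $\iota(v)$, and it coincides with $\iota$.
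\end{proof}

Let $E_{ij}\in\mathfrak{gl}(V)$ be the matrix unit sending $b_j$ to $b_i$. Let $A_i\subset\Gamma$ be the abelian group generated by the $1+E_{ij}$ with $j\neq i$. An $\F_p$-rational vector $u=\sum_{j\neq i}u_jb_j$ defines the character $1+E_{ij}\mapsto\zeta^{u_j}$ of $A_i$.

\begin{lemma}
Assume {\rm(b)}, and let $\Phi$ be a $\psi$-functional with $\phi\neq0$.

{\rm(i)} If $u\in V$ is $\F_p$-rational and $\phi(\theta(N\otimes u))=0$, then $\psi(u)=0$.

{\rm(ii)} If $a_{n-1}=1$, then $\psi$ has rank at most $1$.

{\rm(iii)} Suppose that $b_i$ lies in the radical of $\psi$, and that $\Phi$ transforms under $A_i$ by the character defined by $u$. Then $\psi(u)=0$.
\end{lemma}

\begin{proof}
(i) Conjugating by $\Gamma$, we may take $u=b_n$. Restrict the identity (2) to the first Frobenius kernel of $GL_n$. There $g^{(p)}=1$, so the right side vanishes. If $\psi(b_n)\neq0$, then $\psi(gb_n)$ is an invertible function on this group scheme, so $\phi(gv)$ vanishes on it. Since $v$ generates $L_0$ under the Lie algebra, $\phi=0$, a contradiction.

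(ii) Replace $g$ in (2) by $g(1+tE_{n-1,n})$. The second factor fixes $v_N$, so the right side has the form $c_0+c_1t^p$. If $\psi$ has rank at least $2$, then for generic $g$ the left side is a non-zero polynomial in $t$ with two distinct roots. This is impossible.

(iii) We may take $i=1$. Put $h(t)=\ep_1^\vee(t)$ and $l=a_1+\cdots+a_n$. Let $L_{0,j}$ and $N_j$ be the subspaces of $L_0$ and $N$ on which $h(t)$ acts as $t^{l-j}$. By (I), $\phi$ vanishes on $L_{0,j}$ for $j>0$.

Let $Q_1\subset QA_1$ be the negative unipotent radical for $\al_1$, and let $J$ be its augmentation ideal. Then $\Phi(J^jM)\subset(\zeta-1)^jW[\zeta]$. The projector
$$P=\frac1{p-1}\sum_{t\in\F_p^*}[t]^{1-l}h(t)$$
maps $M$ into $JM$, because $h(t)$ acts on $L/JL$ as $t^l$. Since $h(t)$ fixes $\psi$, the map $\Phi_1=(\zeta-1)^{-1}\Phi\circ P$ is again a $\psi$-functional. Its reduction $\phi_1$ vanishes on $L_{0,0}$ and on $J^2L$, so it is supported on $L_{0,1}$.

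Let $z\in L_{0,0}$, and let $\tilde z\in M$ be a lift on which $h(t)$ acts as $[t]^l$. For $j>1$ we have
$$\Phi\big(P(1+E_{1j})\tilde z\big)=\frac1{p-1}\sum_t[t]\,\zeta^{u_j/t}\,\Phi(\tilde z)\equiv u_j(\zeta-1)\Phi(\tilde z)\pmod{(\zeta-1)^2}.$$
Therefore
\begin{equation}
\phi_1(E_{1j}z)=u_j\phi(z)\qquad(z\in L_{0,0},\ j>1).
\end{equation}

Write (2) for $\phi_1$ and replace $g$ by $h(t)g$, $t\in k^*$. The left side is proportional to $t^{l-1}$. On the right, the coefficient of $t^{l-p}$ is $g_{1n}^p\,\phi_1(\theta(z_g\otimes b_1))$, where $z_g$ is the $N_0$-component of $gv_N$. Hence $\phi_1(\theta(N_0\otimes b_1))=0$.

The Casimir element of $\mathfrak{gl}_n$ acts by scalars on $N$, $V$ and $L_0$. So $\theta\circ\sum E_{ij}\otimes E_{ji}$ is a scalar multiple of $\theta$. Evaluating at $z\otimes b_1$ with $z\in N_0$, and using the equivariance of $\theta$, we get
$$\sum_{j>1}E_{1j}\,\theta(z\otimes b_j)\in k\,\theta(z\otimes b_1).$$
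Applying $\phi_1$ and (4) gives $\phi(\theta(z\otimes u))=0$. For $z\in N_j$ with $j>0$ the same equality holds by weights. Now use (i).
\end{proof}

The next proof imitates the Fourier expansion of a cusp form along a chain of Heisenberg groups.

\begin{lemma}
If $n\geq3$ and {\rm(b)} holds, then $\chi$ is not cuspidal.
\end{lemma}

\begin{proof}
Suppose that it is. Put $Z_j=X_{-2\ep_j}$, and let $H_j\subset G$ be generated by $Z_j$ and the $X_{-\ep_j\pm\ep_i}$ with $i>j$. Let $Y_0$ be the dual of $M$ over the fraction field of $W[\zeta]$. For $1\leq j<n$, let $Y_j\subset Y_0$ be the eigenspace of $H_1\cdots H_j$ for a linear character that is non-trivial on $X_{-\al_1},\ldots,X_{-\al_j}$ and trivial on the other root subgroups.

The group $H_{j+1}Sp_{2n-2j-2}(p)$ acts on $Y_j$. A vector of $Y_j$ fixed by $H_{j+1}$ is fixed by the unipotent radical for $\al_{j+1}$, and so is zero. For $j<n-1$, the group $Sp_{2n-2j-2}(p)$ is transitive on the non-trivial characters of $H_{j+1}/Z_{j+1}$. Hence $Y_{j+1}\neq0$, for suitable values of the character, whenever $Z_{j+1}$ has a non-zero fixed vector in $Y_j$. This is the case for $j=0$, because a quadratic form over $\F_p$ in at least three variables is isotropic.

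For $j\geq1$ we claim that $Z_{j+1}$ acts trivially on $Y_j$. Otherwise $Y_j$ contains a non-zero $\psi$-functional with $\psi(b_{j+1})\neq0$ and with $b_1,\ldots,b_j$ in the radical of $\psi$. The group $A_j$ preserves the space of all $\psi$-functionals. Decomposing under $A_j$, we obtain one whose character is defined by a vector $u\in cb_{j+1}+\langle b_1,\ldots,b_{j-1}\rangle$ with $c\neq0$. Then $\psi(u)\neq0$, contrary to Lemma 4(iii).

It follows that $Y_{n-1}\neq0$ and that $H_n=Z_n$ acts trivially on it. This is a contradiction.
\end{proof}

Two further weights need a separate argument. The first part of it uses the product of the Weil and Steinberg characters, which was decomposed by Hiss and Zalesski \cite{HZ}.

\begin{lemma}
If $\lam=(p-1)\rho-m\om_n$, or $G=Sp_6(3)$ and $\lam=\rho$, then $\chi$ is not cuspidal.
\end{lemma}

\begin{proof}
Suppose that $\chi$ is cuspidal and lies in the Lusztig series of $s$. Consider the first weight. Let $\Omega$ be a reducible Weil character of degree $p^n$. Its reduction contains $L(m\om_n)$ \cite{ZS}, so the reduction of $\chi\Omega$ contains $\St$. Thus $\langle\chi,\overline\Omega\,\St\rangle>0$.

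The function $\overline\Omega\,\St$ is supported on semisimple elements, so it is uniform. Its scalar product with the Deligne--Lusztig character $R_T(\vartheta)$, normalized to have positive degree, is $\langle\overline\Omega|_T,\vartheta\rangle$. Only anisotropic tori $T=\prod C_{p^{d_i}+1}$ matter for $\chi$. For these, the multiplicity is $0$ if some component of $\vartheta$ has order two, and is $1$ otherwise \cite{Ge}. So $s$ has no eigenvalue $-1$, its centralizer is connected, and $\chi$ has non-zero scalar product with the average of the normalized characters $R_T(\vartheta)$ over the Weyl group of this centralizer. That average is the irreducible regular character of the series, so it equals $\chi$. Therefore
$$\chi(1)\geq\frac{|G|_{p'}}{(p+1)^n}\geq\frac78\Big(\frac34\Big)^np^{n^2}.$$
On the other hand, Weyl's formula gives
$$\dim L\leq p^{n^2}\prod_{1\leq i\leq j\leq n}\Big(1-\frac{2m}{p(i+j)}\Big)\leq p^{n^2}\prod_{1\leq i\leq j\leq n}\Big(1-\frac{2}{3(i+j)}\Big).$$
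For $n=2$ the last product is $35/81<63/128$. Each further value of $j$ contributes a factor at most $e^{-1/3}<3/4$. So $\dim L<\chi(1)$, a contradiction.

In the second case $\dim L\leq512$. The connected centralizer of $s$ has a cuspidal unipotent character and an anisotropic centre. So it is a torus, or of type $GU_3$, or of type $SO_5\times GU_1$. Accordingly, $\chi(1)$ is at least $3640$, $3120$ or $546$. This is again a contradiction.
\end{proof}

{\bf Proof of the Theorem}. Part $(A)$ follows from Lemma 1, (II) and Proposition 1(i). Let $q=p$. The modules $L(\om_n')$ and $L(\om_n'')$ lift by \cite{ZS}.

The module $L(2\om_1)$ of $Sp_4(3)$ is the reduction of the symmetric square of a Weil representation of degree $4$. For $Sp_4(5)$, take the constituent of degree $52$ of the character induced from $1\otimes\xi$; see (V). Since coinvariants are right exact, (I) shows that its reduction has a composition factor $L(a_1,a_2)$ with top $1\otimes L(1)$ for $GL_1(5)\times SL_2(5)$. Then $a_2=1$ and $4\mid a_1+1$, so $a_1=3$. By Jantzen's sum formula, the Weyl module of highest weight $(3,1)$, of dimension $64$, has radical $L(1,1)$, of dimension $12$. So $\dim L(3,1)=52$, and this module lifts.

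Conversely, let $\chi$ lift $L$. We show by induction on $n$ that $\lam$ is $0$, $(p-1)\rho$ or one of the listed weights. Write $\chi_j$ for the Harish-Chandra restriction of $\chi$ to $GL_j(p)\times Sp_{2n-2j}(p)$.

\smallskip
{\em If $\chi$ is not cuspidal, then $\chi_1\neq0$ and $m\mid a_1+\cdots+a_n$.} Take the least $j$ with $\chi_j\neq0$. By (I), $\chi_j$ is irreducible modulo $p$, and its $GL_j(p)$-factor is cuspidal of degree $\prod_{i<j}(p^i-1)$. If $j\geq3$, this degree is even. But by Lemma 1, (II) and Proposition 1, a simple $SL_j(p)$-module that lifts has dimension $7$ or a power of $p$. So $j\leq2$.

As $\chi_j$ is invariant under the normalizer of the Levi subgroup, its $GL_j(p)$-factor is self-dual. For $j=2$ this means that $p-1$ divides the sum of the first two $\ep$-coordinates of $\lam$. That sum has the parity of $a_1=p-2$, which is odd. So $j=1$, and self-duality gives the divisibility.

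\smallskip
{\em The case $n=2$.} For $p=3$, the simple modules not on our list have dimensions $14$, $16$, $25$ and $40$, the last being faithful. The group has no irreducible character of degree $14$, $16$ or $25$, and no faithful one of degree $40$ \cite{At}.

Let $p\geq5$. By Proposition 1 we may assume that $L$ does not lift modulo $p^2$. Then $\chi^\sigma\neq\chi$, and $a_2\leq m$ by Proposition 2. If $\chi$ is cuspidal, then $\lam\neq(p-1,m)$ by Lemma 6. Weyl's formula for $(p-2,m)$ and $(p-1,m-1)$ now gives
$$\dim L\leq\tfrac23m(m+1)(2m+1)(3m+1)<(p-1)^2(p^2+1)/2,$$
contrary to (V). So $\chi_1\neq0$. Its $SL_2(p)$-factor has degree at most $m+1$, so it is trivial or a Weil character.

Suppose that this factor lies in the principal series. Then $\chi_2\neq0$, so case (a) holds and $a_2=m$. The irreducible non-cuspidal character $\chi_2$ has degree $a_1+1\leq p$, so $a_1=0$ or $p-1$. The first value gives $\om_2''$. For the second, (V) gives $\chi(1)=p^2(p^2+1)/2$, which exceeds the Weyl dimension $(m+1)(2m+1)(3m+2)(4m+3)/6$.

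Otherwise the factor is $\xi$ and $a_2=m-1$. By the divisibility above, $a_1=1$ or $m+1$. The first value gives $\om_2'$. For the second, $\chi_1=1\otimes\xi$, so $\chi(1)\geq m(p^2+1)$ by (V). On the other hand, $L$ is a composition factor of the part of degree $3m-1$ of $k[x_1,\ldots,x_4]/(x_i^p)$, which contains the highest vector $x_1^{p-1}x_2^{m-1}$. This part has dimension
$$\binom{3m+2}{3}-4\binom{m+1}{3}=m(p^2+1)-\binom m3.$$
Hence $m=2$, and we have the module in $(C)$. Note that for both $p=3$ and $p=5$, the characters lifting this module are constituents of characters induced from $1\otimes\xi$. For $p=3$ this holds because there are only two characters of degree $10$.

\smallskip
{\em The case $n\geq3$.} Suppose that $L$ lifts modulo $p^2$ or that case (a) holds. By Proposition 1, either $\lam\in\{0,(p-1)\rho,\om_n''\}$, and we are done, or Lemma 6 applies. In case (b), Lemma 5 applies. So we may assume that $\chi$ is not cuspidal. Then $\chi_1\neq0$, and its $Sp_{2n-2}(p)$-factor $\chi'$ lifts $L(a_2,\ldots,a_n)$. By induction and (V), $\chi'$ is trivial, Steinberg, Weil, or one of the exceptional characters just described.

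If $n\geq4$, or if $\chi'$ lies in the principal series, then $\chi_3\neq0$. So the $SL_3(p)$-module $L(a_1,a_2)$ lifts. By Lemma 1, (II) and Proposition 1, $a_1=a_2$. Hence $\lam$ is $0$, $(p-1)\rho$, $\om_n'$ or $\om_n''$.

There remains the case $n=3$, $a_3=m-1$, where either $a_2=1$, or $a_2=m+1$ and $p\leq5$. Here $\chi_2\neq0$ and its $GL_2(p)$-factor is not cuspidal, so $a_1=0$ or $p-1$. The weight $(0,1,m-1)$ is $\om_3'$.

Let $\lam=(p-1,1,m-1)$. By Propositions 1 and 2 we are in case (b). By Lemma 4(ii), all characters of $Q$ occurring in $M$ have rank at most $1$. For such a form, $\psi(b_1)=0$ implies that $b_1$ is in the radical. So the groups $X_{-\ep_1-\ep_j}$ act trivially on the fixed space of $Z_1$. This space is stable under $Sp_4(p)$, so $X_{-\al_1}$ acts trivially on it too. But it contains the space affording $\chi_2$, whose $GL_2(p)$-factor is a twist of the Steinberg character. This is a contradiction.

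Finally, let $a_2=m+1$. Then $\chi$ lies in the Harish-Chandra series of $1\otimes1\otimes\xi$. Its Lusztig series has centralizer $SO_5(p)\times O_2^-(p)$. So $\chi(1)=d\,\delta(1)$, where $\delta$ is a principal series unipotent character of $SO_5(p)$ and
$$d=\frac{p^6-1}{2(p+1)}=91\ \ (p=3),\qquad d=1302\ \ (p=5).$$
If $a_1=0$, then $L$ is a composition factor of the part of degree $5m-1$ of $k[x_1,\ldots,x_6]/(x_i^p)$. This part has dimension $90$ or $1246$, which is less than $d$. If $a_1=p-1$, then $\chi_2=\St\otimes\xi$. The Jordan decomposition commutes with Harish-Chandra restriction, so $\delta\neq1$. Then $\delta(1)\geq p(p^2+1)/2$, and $\chi(1)\geq1365$ or $84630$. The Weyl modules of highest weights $(2,2,0)$ and $(4,3,1)$ have the smaller dimensions $924$ and $58344$. Both cases are impossible, and the theorem is proved.

\begin{corol}
Let $q$ be odd and $n\geq3$. An irreducible complex representation of $Sp_{2n}(q)$ remains irreducible modulo $p$ if and only if it is trivial, or Steinberg, or $q=p$ and it is a Weil representation. For $n=2$ one must add two representations of $Sp_4(3)$ of degree $10$ and two of $Sp_4(5)$ of degree $52$.
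\end{corol}

\begin{proof}
The trivial and Steinberg modules have unique lifts. The lifts of the other modules in the theorem were identified in (V) and in the case $n=2$ above.
\end{proof}

We return to an arbitrary group $G=\G^F$. For $SL_2(p)$ with $p\geq5$, it is classical that the modules which lift have dimensions $1$, $(p\pm1)/2$, $p-1$ and $p$. For the other groups, Tiep and Zalesskii solved the problem for $p>3$ whenever all characters are unramified \cite{TZ1,TZ3}. Lemma 1 allows us to drop that condition. Together with the theorem, the next result gives the complete answer in every characteristic $p\geq5$.

\begin{propo}
Let $q\geq4$, and suppose that $p\geq5$ or that $\G$ is of type $A$, $B$, $C$ or $D$. If $G$ is not $Sp_{2n}(p)$ with $n\geq1$, then only the trivial and Steinberg modules of $G$ lift.
\end{propo}

\begin{proof}
The characters of $G_2(5)$ are unramified at $5$ \cite{At}, so this group is covered by \cite{TZ1}. For the other groups, by (II) and Proposition 1(i), it suffices to show that every irreducible character $\chi$ has values in $W+p\OO$. If $p$ is good, this is Lemma 1. Two cases remain.

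Let $p=2$, and let $\G$ be of type $B$, $C$ or $D$. Then $G$ is isomorphic to the corresponding adjoint group, and its irreducible characters are determined by their multiplicities in the Deligne--Lusztig characters \cite{GM}. The latter have values in $W$. So $\chi$ is fixed by every Galois automorphism over $W$, and has values in $W$.

Let $G=E_8(q)$ with $p=5$. For $s\neq1$ the prime $5$ is good for $C_\G(s)$, and Lemma 1 applies. For unipotent elements we use results of Lusztig and Shoji, in the form recorded in \cite[\S3]{He}. The class functions supported on unipotent elements are spanned by the Green functions and five orthonormal almost characters $R_i$, which are orthogonal to the Green functions. The values of the $R_i$ are algebraic integers divisible by $q^4$.

The Green functions are rational valued, and their scalar products with $\chi$ are rational. Each $\langle\chi,R_i\rangle$ is zero or, up to sign and conjugation, an entry of a Fourier matrix. So it becomes an algebraic integer after multiplication by $120^2$. Hence, for unipotent $u$, the value $\chi(u)$ is the sum of a rational number and an element of $p\OO$. The rational number is then $p$-integral, and $\chi(u)\in W+p\OO$.
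\end{proof}

The problem is not settled here for groups over $\F_2$, for groups over $\F_3$ that are not symplectic, or for exceptional groups in characteristics $2$ and $3$. Among these, the Suzuki and Ree groups and the types $G_2$, $F_4$ and ${}^3D_4$ are treated in \cite{TZ2}. Further exceptions do occur over small fields; for example, the natural module of $SL_3(2)$ lifts.

\end{document}
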